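# An elementary determination of the finite groups acting on homology 4-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a new proof of the theorem of Mecchia and Zimmermann listing the finite groups which can act, locally linearly and preserving orientation, on a homology 4-sphere. The known proof depends on the Gorenstein–Harada classification of the simple groups of sectional 2-rank at most four. Ours uses Smith theory, the finite subgroups of ${\rm SO}(3)$, the transfer, and counting.*

## 1. Introduction

Our subject is the finite symmetry groups of homology 4-spheres, that is, of closed 4-manifolds with the integral homology of $S^4$. Throughout, actions are faithful, orientation-preserving and locally linear; this includes the smooth case. "Simple" means nonabelian simple.

Such actions on $S^2$ and $S^3$ are conjugate to linear ones. On $S^4$ they need not be, since fixed spheres can be knotted. Mecchia and Zimmermann [MeZ2] showed that the groups are nevertheless severely restricted.

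**Theorem.** *Let a finite group $G$ act on a homology 4-sphere. Then, up to isomorphism, at least one of the following holds:*

*i) $G$ is contained in $W=(\mathbb Z_2)^4\rtimes\mathbb S_5$;*

*ii) $G$ is one of $\mathbb A_5$, $\mathbb S_5$, $\mathbb A_6$, $\mathbb S_6$;*

*iii) $G$ is an orientation-preserving subgroup of ${\rm O}(3)\times{\rm O}(2)$;*

*iv) a subgroup of index at most two in $G$ is contained in ${\rm SO}(4)$.*

*For nonsolvable $G$, the last alternative can be strengthened to:*

*iv′) $G$ is contained in ${\rm O}(4)$.*

Here $W$ is the group of signed $5\times5$ permutation matrices of determinant one. The group of all signed permutation matrices is $\tilde W=W\times\{\pm I\}$.

**Corollary.** *A finite simple group acting on a homology 4-sphere is isomorphic to $\mathbb A_5$ or $\mathbb A_6$.*

The Corollary came first and is the hard part. It was proved in [MeZ1] by bounding the sectional 2-rank and then going through the list in the memoir of Gorenstein and Harada [GH], a work of more than 400 pages; see also the survey [Z]. To deduce the Theorem, [MeZ2] also uses the lists of finite subgroups of ${\rm O}(4)$, the standardness of actions on $S^2\times S^1$, results on homology 3-spheres, and tables of perfect groups. Chen, Kwasik and Schultz [CKS] later showed that $G$ always embeds in ${\rm SO}(5)$, relying on [MeZ2] for the nonsolvable case.

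We use none of these results. The only fact we quote about particular simple groups, apart from elementary properties of $\mathbb A_5$ and $\mathbb A_6$, is that these are the only ones of orders 60 and 360 [Co].

The proof distinguishes involutions which fix a 2-sphere from those which fix two points. If a simple group has only the first kind, counting its elements gives order 60 or 360. If it has the second kind, the sign of a permutation shows that these involutions form one conjugacy class of odd size, and the way they commute leads to a contradiction.

Several ideas are borrowed. From [MeZ1] and [MeZ2] we take the use of invariant spheres, of the Borel formula, and of the five distinguished involutions in $(\mathbb Z_2)^4$. The Lefschetz argument for iv′) in 3.1 is a shortened form of theirs. The counting follows the tradition of Brauer–Fowler [BF], Brauer–Suzuki–Wall [BSW] and Bender [Be]. Statement (2) in 3.3 uses the observation behind Thompson's order formula, and the transitivity argument in 3.4 is Gleason's lemma.

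## 2. Preliminaries

Let $G$ act on the homology 4-sphere $M$. We write ${\rm Fix}(X)$, $C(X)$ and $N(X)$ for the fixed set, centralizer and normalizer of $X\subset G$. A *four-group* is a copy of $\mathbb Z_2\times\mathbb Z_2$.

Each stabilizer $G_x$ is a subgroup of ${\rm SO}(4)=S^3\times_{\mathbb Z_2}S^3$. For $H\subset{\rm SO}(4)$, let $\bar H$ be its image in ${\rm SO}(3)\times{\rm SO}(3)$, and let $H_1,H_2$ be the two projections. Each of them is cyclic, dihedral, $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$. An element other than $-I$ is an involution exactly when both of its projections are half-turns. The preimage of $\mathbb A_5$ in $S^3$ is denoted by $\mathbb A_5^*$.

By the Lefschetz theorem every element of $G$ has a fixed point. We also use the linearity of finite group actions on $S^1$ and $S^2$, and two results of Smith theory ([Bre], [Bo, XIII.2.3]).

**(S1)** If $\mathbb Z_p$, with $p$ prime, acts on a manifold with the mod $p$ homology of $S^n$, then its fixed set has the mod $p$ homology of $S^k$, where $-1\le k\le n$.

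**(S2)** (Borel formula.) If the involutions of a four-group in $G$ have fixed sets of dimensions $n_1,n_2,n_3$, then the fixed set of the group has the mod 2 homology of $S^k$, where $k\geq -1$ and $2k=n_1+n_2+n_3-4$.

From group theory we use three textbook applications of the transfer (see [KS]).

**(T1)** (Burnside.) If $Q$ is an abelian Sylow subgroup of a finite group $X$, then no nontrivial element of $Q\cap[X,X]$ is central in $N_X(Q)$.

**(T2)** (Thompson.) Let $P$ be a Sylow 2-subgroup of a simple group, let $P/P_0$ be an abelian quotient, and let $u\in P$ be an involution. If all conjugates of $u$ in $P$ lie in $uP_0$, then $u\in P_0$. (Indeed, the transfer of $u$ is an odd power of $uP_0$.) In particular, if $P/P_0$ is cyclic then every involution is conjugate into $P_0$.

**(T3)** (Grün.) If an involution of a simple group commutes with none of its other conjugates, then its centralizer has no subgroup of index two.

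**Lemma 1.** *Let $X\ne1$ be a subgroup of $G$ which is cyclic or has odd order. Then $X$ is abelian, and ${\rm Fix}(X)$ is a pair of points or a 2-sphere.*

*Proof.* If $X$ has prime order $p$, its fixed set is a nonempty union of points and surfaces, orientable for odd $p$, and (S1) applies. Now suppose the assertion about the fixed set holds for a nontrivial normal subgroup $Y$ of $X$. Then it holds for $X$, by inspecting the action on ${\rm Fix}(Y)$. For cyclic $X$ we use here that ${\rm Fix}(X)$ is nonempty and has even dimension.

This covers abelian groups, then $p$-groups for odd $p$, and then the normalizers of Sylow subgroups in a group $X$ of odd order. These normalizers are therefore subgroups of odd order in ${\rm SO}(4)$, hence abelian. By (T1), $X$ is abelian. ∎

Call an element a *rotation* if its fixed set is a 2-sphere. A subgroup of odd order fixes a point and lies in a maximal torus of ${\rm SO}(4)$, so it contains rotations about at most two spheres.

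Let $U$ be the set of involutions which are rotations, and $D$ the set of the other involutions. The two fixed points of $t\in D$ are its *poles*. At a pole, $t$ acts as $-I$. Hence distinct elements of $D$ have no common pole, and $C(t)$ is the stabilizer of the pair of poles of $t$.

If $\Sigma$ is the fixed sphere of a rotation, let $N_\Sigma$ be its stabilizer, $N_\Sigma^+$ the subgroup preserving its orientation, and $K_\Sigma$ the cyclic subgroup fixing it pointwise. Note that $C(u)=N_{{\rm Fix}(u)}$ for $u\in U$.

**Lemma 2.** *There is an embedding $g\mapsto(A,B)$ of $N_\Sigma$ in ${\rm O}(3)\times{\rm O}(2)$ with $\det A=\det B$. Here $A$ describes the action on $\Sigma$, and $B$ describes the normal action at any fixed point on $\Sigma$. Write $h$ for a half-turn in ${\rm SO}(3)$ and $\sigma$ for a reflection in ${\rm O}(2)$. Then the involutions of $N_\Sigma$ have the forms*
$$(I,-I),\ (h,I),\ (-h,\sigma)\in U,\qquad\qquad (h,-I),\ (-I,\sigma)\in D .$$

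*Proof.* Linearizing the action on $\Sigma$ gives $A$. By duality $M\setminus\Sigma$ is a homology circle, and $g$ acts on its first homology by $\det A$. The lifts of $N_\Sigma$ to the infinite cyclic cover form an extension of $N_\Sigma$ by $\mathbb Z$. Since $H^2$ and $H^1$ of a finite group vanish on real vector spaces, such an extension acts isometrically on $\mathbb R$, with $\mathbb Z$ acting by the usual translations, and does so uniquely up to conjugacy. The induced action on $\mathbb R/\mathbb Z$ defines $B$, and $\det B=\det A$.

The stabilizer in $N_\Sigma$ of a point of $\Sigma$ preserves a small meridian circle, which lifts to a line. By uniqueness, its action on this circle is conjugate to $B$. In particular $B$ is faithful on $K_\Sigma$, so we have an embedding.

This also gives the type of every involution with a fixed point on $\Sigma$. The remaining involutions $(-I,\sigma)$ have their fixed sets in the homology circle $M\setminus\Sigma$, so they lie in $D$ by (S1). ∎

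Thus $K_\Sigma$ is centralized by $N_\Sigma^+$ and inverted by the rest of $N_\Sigma$. For $N=N_\Sigma$ we put
$$\hat N=\{\det(A)A:(A,B)\in N\},\qquad J=\{A:(A,I)\in N\}.$$
These are finite subgroups of ${\rm SO}(3)$, and $J$ is normal in $\hat N$.

A *frame* is a set of five pairwise commuting elements of $D$.

**Lemma 3.** *a) A four-group whose involutions all lie in $U$ has a circle as fixed set.*

*b) Every elementary abelian 2-subgroup of $G$ can be identified with a group of diagonal matrices in ${\rm SO}(5)$, so that its elements in $D$ are those with four entries $-1$. In particular, a commuting subset of $D$ has at most five elements, and a product of two or three distinct ones lies in $U$.*

*c) A frame $F$ generates a group $E$ of order 16, $C(F)=E$, and $N(F)$ embeds in $W$.*

*Proof.* Part a) follows from (S2), which also shows that every four-group meets $U$. So an elementary abelian 2-group of order greater than two lies in some $C(u)$ with $u\in U$. Diagonalizing its image under Lemma 2 gives b).

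For c), b) gives $|E|=16$. Let $x$ be a pole of $t\in F$. The other elements of $F$ interchange the poles of $t$, so $C(F)=E\,(C(F)\cap G_x)$. The group $E\cap G_x$ has order eight, so in a suitable basis it is the diagonal subgroup of ${\rm SO}(4)$, which is its own centralizer. Hence $C(F)=E$.

The action on the five pairs of poles gives a homomorphism $N(F)\to\tilde W$. The preimage of the diagonal matrices is $E$, which maps isomorphically onto the diagonal subgroup of $W$. Therefore $N(F)$ embeds in $\tilde W/\{\pm I\}\cong W$. ∎

## 3. Proof of the Theorem

Groups with a nontrivial abelian normal subgroup are treated in 3.1, simple groups in 3.2–3.4, and the remaining groups in 3.5.

### 3.1 Suppose that $G$ has a nontrivial abelian normal subgroup.

Let $L$ be a minimal one. If $L$ has odd order, then $G$ preserves a pair of points or a 2-sphere, by Lemma 1. Otherwise $L$ is an elementary abelian 2-group, and we apply Lemma 3.

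- If $L\cap D$ is a frame, we are in case i).
- If $L\cap D$ has between one and four elements, their product is a central involution of $G$, whose fixed set is invariant.
- If $L\cap D$ is empty, then $|L|\le4$, and ${\rm Fix}(L)$ is a 2-sphere or a circle.

An invariant 2-sphere gives case iii), by Lemma 2. It remains to consider circles and pairs of points.

*An invariant circle.* Here $L$ is a four-group, and its fixed circle $Y$ cuts each of the three fixed spheres into two discs. The action of $G$ on these three pairs of discs gives a representation $A$ by signed $3\times3$ permutation matrices. The action on $Y$ gives $B:G\to{\rm O}(2)$.

If $B(g)=I$, then $g$ acts on the normal space at a point of $Y$ by $A(g)$, because the six discs correspond to the six half-axes. So $\det A(g)=1$, and $A(g)=I$ only for $g=1$. Hence $(\det(A)\det(B)A,\,B)$ is an embedding as in iii).

*An invariant pair $\{x,y\}$.* The subgroup $H=G_x\subset{\rm SO}(4)$ has index at most two, which gives iv). To prove iv′), assume that $G$ is nonsolvable and $G\neq H$. An element of $G\setminus H$ has a fixed point other than $x$ and $y$. Therefore

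$(*)$ no power of an element of $G\setminus H$ has fixed set $\{x,y\}$.

Now let $L\subset H$ be the last term of the derived series of $G$. Its two projections are trivial or $\mathbb A_5$. So $\bar L$ is the graph of an isomorphism between two copies of $\mathbb A_5$, or one factor $\mathbb A_5$, or $\mathbb A_5\times\mathbb A_5$.

In the first case the involutions of $\bar L$ lift to involutions, so $L\cong\mathbb A_5$. A graph is its own normalizer in $\mathbb A_5\times\mathbb A_5$, so $H=L\times Z$ with $Z\subset\{\pm I\}$. The group $G/Z$ is $\mathbb A_5\times\mathbb Z_2$ or $\mathbb S_5$, and has an involution outside $\mathbb A_5$. By $(*)$ this lifts to an involution $g$, so $G=L\langle g\rangle\times Z$. Thus $G$ embeds in $\mathbb A_5\times\mathbb Z_2\times\mathbb Z_2\subset{\rm O}(3)\times{\rm O}(1)$ or in $\mathbb S_5\times\{\pm I\}\subset{\rm O}(4)$.

In the other cases $L$ has one or two factors $\mathbb A_5^*$, whose nontrivial elements have fixed set $\{x,y\}$. Suppose an element of $G\setminus H$ normalizes a factor. The elements of order three in $\mathbb A_5^*$ are conjugate, so one of them, $r$, commutes with some $g\in G\setminus H$. Passing to an odd power, we may take $g$ to be a 2-element. Then $r$ is a power of $gr$, contrary to $(*)$.

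Hence $H=L=\mathbb A_5^*\times_{\mathbb Z_2}\mathbb A_5^*$, and any $g\in G\setminus H$ interchanges the factors. Write $g^2=ab$, with $a$ and $b$ in the two factors. Since $g$ commutes with $g^2$, we have $g^{-1}ag=\pm b$, so $(a^{-1}g)^2=\pm I$. By $(*)$, $a^{-1}g$ is an involution. An extension of $H$ by an involution interchanging the factors is unique up to isomorphism, and quaternionic conjugation realizes it in ${\rm O}(4)$.

### 3.2 Suppose that $G$ is simple and $D$ is empty.

We show that $|G|$ is 60 or 360 by counting the elements of $G$.

*Elements of even order.* Let $z$ be a central involution of a Sylow 2-subgroup $P$, and apply Lemma 2 to $C=C(z)$. As $D$ is empty, $z=(I,-I)$ is the only involution of $C^+$. So $C\cap({\rm SO}(3)\times1)$ has odd order. It contains the commutator subgroup of $C^+$ and the square of every element of $C\setminus C^+$.

It follows that the elements of odd order in $C$ form a normal subgroup $O$, that $P\cap C^+$ is cyclic, and that $P\setminus C^+$ consists of involutions. By (T2), $P\not\subset C^+$ and all involutions of $G$ are conjugate to $z$. The elements having $z$ as a power are those of $C^+\setminus O$. Since $|C|=|O||P|$, the proportion of elements of even order in $G$ is
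$$\frac12-\frac1{|P|}.$$

*Isolated subgroups.* Let $T$ be a *maximal odd subgroup*, that is, maximal among the subgroups of odd order. It is abelian, and $N(T)/T$ is a 2-group. If $T$ meets all other maximal odd subgroups trivially, its order is prime to its index.

Call $T$ *isolated* if none of its nontrivial elements commutes with an involution. Then $T$ is the centralizer of each of these elements, and a Sylow 2-subgroup $R$ of $N(T)$ permutes them freely. Put $m=|T|$ and $w=|R|$. We claim that $w$ is 2 or 4.

By (T1), $w\ne1$. An abelian group of odd order acted on by a four-group is generated by the centralizers of the three involutions, so $R$ contains no four-group. A subgroup $R_0$ of index at most two in $R$ fixes the two points of ${\rm Fix}(T)$, or preserves the orientation of the sphere ${\rm Fix}(T)$. Squares in $R_0$ centralize $T$: in the first case because the corresponding statement holds in ${\rm SO}(3)$, and in the second by Lemma 2. These squares are therefore trivial, and $|R_0|\le2$. This proves the claim. If $w=4$, then $R$ is cyclic, so $|P|\ge8$; also $m\equiv1\pmod 4$.

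The proportion of $G$ made up by nontrivial elements of isolated subgroups is
$$\mu=\sum\frac{m-1}{wm},$$
with one term for each conjugacy class. The numbers $m$ are pairwise coprime. A term with $w=2$ lies in $[\frac13,\frac12)$, and a term with $w=4$ lies in $[\frac15,\frac14)$.

**Case 1: distinct maximal odd subgroups meet trivially.** Suppose $O\ne1$, and let $T$ be the maximal odd subgroup containing $O$. Then $C$ normalizes $T$, so $N(T)=TP$. Take a four-group containing $z$, and let $v=z^g$ be another of its involutions. If $C_T(v)\neq1$, then $T$ meets $O^g$, so $g\in N(T)$ and $zv\in T$, which is absurd. Hence $T=C_T(z)=O$ and $N(O)=C$.

So the non-isolated maximal odd subgroups are the conjugates of $O$, and there are none if $O=1$. With $c=|C|$, their nontrivial elements make up a proportion $1/|P|-1/c$. Adding up, we get
$$\mu=\frac12+\frac1c-\frac1{|G|},\qquad |G|=c\prod m .$$
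Here 4 divides $c$, and $\frac12<\mu<\frac34$.

If all terms have $w=2$, there are exactly two, with orders $m,m'$. Then $\mu\ge\frac13+\frac25>\frac58$, so $c=4$. The equation becomes $(m-2)(m'-2)=3$, and $|G|=60$.

Otherwise 8 divides $c$, and $\mu<\frac58<\frac15+\frac29+\frac3{13}$. So there are exactly two terms, one with $w=2$ and order $m$, and one with $w=4$ and order $m'$. The equation becomes
$$c\,(mm'-2m'-m)=4(mm'-1).$$
For $m=3$ this reads $(c-12)(m'-3)=32$, although the left side is an odd multiple of 8. So $m,m'\ge5$, and $\frac1c>\frac14-\frac1{2m}-\frac1{4m'}\ge\frac1{10}$. Thus $c=8$ and $(m-4)(m'-2)=7$. This gives $m=5$, $m'=9$ and $|G|=360$.

**Case 2: two maximal odd subgroups share an element $g\neq1$.** We derive a contradiction. The two subgroups generate a group $X$ of even order which centralizes $g$. If $g$ had only two fixed points, then $X\subset{\rm SO}(4)$, and one of $X_1,X_2$ would be cyclic of odd order. The only possible involution of $X$ would be $-I$, which is excluded. So $g$ is a rotation about a sphere $\Sigma$.

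Put $N=N_\Sigma$, $K=K_\Sigma$ and $n=|K|$, and use the coordinates of Lemma 2 for $N$. The image of $X$ in ${\rm SO}(3)$ is noncyclic and generated by elements of odd order, so it contains $\mathbb A_4$. Taking commutators, we find an involution $(h,I)$ in $N$. Since $(h,-I)\notin N$, the number $n$ is odd.

We have $N\ne N^+$. Otherwise take $r\in K$ of prime order, and a Sylow subgroup $Q$ of $G$ containing $r$. Under $N(Q)$, the element $r$ would have at most two conjugates, with different spheres. Their product would be nontrivial and central in $N(Q)$, contrary to (T1).

Since $N$ contains no $(-I,\sigma)$, it follows that $N/K$ is the full symmetry group of a tetrahedron. So $|N|=24n$. We may take $z=(h,I)$. Then the abelian group $O$ contains $K$, so it lies in $N$, and hence equals $K$. Consequently $C\subset N$, $|C|=8n$ and $|P|=8$.

The elements of even order thus make up $\frac38$ of $G$, and the nontrivial elements of the conjugates of $K$ make up $(n-1)/(24n)$. Every non-isolated maximal odd subgroup is conjugate to one group $T$ of order $3n$, with $K\subset T\subset N$. Our argument applies to any element shared by two maximal odd subgroups, so all such elements lie in conjugates of $K$.

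Suppose that $K$ is the only conjugate of $K$ meeting $T$ nontrivially. Then $N(T)\subset N$ has order $6n$, and the conjugates of $T\setminus K$ make up $\frac13$ of $G$. This leaves $\mu=\frac14+\frac1{24n}-\frac1{|G|}$, strictly between $\frac14$ and $\frac13$. No sum of our terms has such a value.

So $T$ contains a second conjugate of $K$. Then $n=3$, and $T\cong\mathbb Z_3\times\mathbb Z_3$ is a Sylow subgroup of $G$. By Sylow's theorem in $C(K)$, the two conjugates of $K$ in $T$ are conjugate in $N(T)$, so $|N(T)|=36$. The conjugates of the other four nontrivial elements of $T$ make up $\frac19$ of $G$. Hence
$$\mu=\frac{35}{72}-\frac1{|G|},\qquad |G|=72\prod m .$$
Either there are two terms with $w=4$, or there is one term with $w=2$. The first alternative gives $mm'+1=18(m+m')$, which is impossible modulo 4. The second gives $m=35$ and $|G|=2520$, so $G$ has 105 involutions. Each of the $36\cdot34$ nontrivial elements of the isolated subgroups is then a product of two involutions in 35 ways. But $36\cdot34\cdot35>105^2$.

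Thus $G$ is isomorphic to $\mathbb A_5$ or $\mathbb A_6$.

### 3.3 Suppose that $G$ is simple and $D$ is nonempty.

We show here that two distinct elements of $D$ must commute, and in 3.4 that this is impossible.

Let $D'\subset D$ be a conjugacy class. An element $t\in D$ acts on the $2|D'|$ poles of this class as a product of $|D'|-1$ transpositions if $t\in D'$, and of $|D'|$ transpositions otherwise. Since $G$ is simple, these permutations are even. Hence **$D$ is a single conjugacy class of odd size.** In particular, every 2-subgroup centralizes an element of $D$.

For $u\in U$ put $D_u=D\cap C(u)$. The following two statements will each be used twice.

**(1)** *Let $t\in D$ be a square or a commutator in a 2-subgroup of $C(u)$. If $t$ commutes with no other element of $D_u$, then $D_u=\{t\}$.*

Indeed, in $N=C(u)$ we have $t=(h,-I)$, and $h$ is the square of a quarter-turn in $\hat N$. If $\hat N\cong\mathbb S_4$, then $t$ commutes with another of its conjugates in $N$. Otherwise $h$ is central in $\hat N$, so $t$ is central in $N$. This proves (1).

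**(2)** *Suppose that, for every $u\in U$, the elements of $D_u$ commute. Then each $t\in D$ commutes with some element of each $D_u$.*

Indeed, $t$ and $u$ are not conjugate, so some power $v$ of $tu$ is an involution, central in $\langle t,u\rangle$. If $v\in D$, we are done. If $v\in U$, then $t$ and $utu$ lie in $D_v$ and so commute. Then $\langle t,u\rangle$ is a 2-group, and it centralizes an element of $D$. This proves (2).

Now assume that no two elements of $D$ commute, and let $x$ be a pole of $t\in D$. By (T3), $C(t)$ has no subgroup of index two. So it equals $H=G_x$, and each of $H_1,H_2$ is $\mathbb A_4$, $\mathbb A_5$, or cyclic of odd order. By (T2) a Sylow 2-subgroup of $H$, which is also one of $G$, is nonabelian. So we may assume that $H_1$ has even order.

*Suppose that $H_2$ has even order.* Then $\bar H$ is not the graph of an isomorphism, for otherwise the Sylow 2-subgroups of $H$ would be elementary abelian. So $\bar H$ meets each factor $H_i$ in a nontrivial normal subgroup, which contains all half-turns of $H_i$. Thus $U$ is nonempty.

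Any $u\in U$ is conjugate to an element $(a,b)$ of $H\subset S^3\times_{\mathbb Z_2}S^3$ with $a^2=b^2=-1$. This commutes with $(a,1)\in H$, whose square is $t$. By (1), every $D_u$ has exactly one element. By (2), so has $D$, which is impossible in a simple group.

*Suppose that $H_2$ has odd order.* Then $t$ is the only involution of $H$, so every Sylow 2-subgroup has just one involution. A quarter of the elements of $\bar H$ have even order, as in $H_1$. So $\frac58$ of the elements of $H$ have even order. Every element of even order in $G$ lies in exactly one conjugate of $H$, so the proportion in $G$ is also $\frac58$.

The product of two distinct involutions has odd order, so $t$ inverts an element $g$ of odd prime order $p$. The involutions of $N(\langle g\rangle)$ are conjugate in that group, so none of them centralizes $g$. Hence $T=C(g)$ has odd order and is abelian. It contains a Sylow $p$-subgroup $Q$ of $G$, normalized by $t$.

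A square in $N(Q)$ fixes the two points of ${\rm Fix}(Q)$, or preserves the orientation of the sphere ${\rm Fix}(Q)$. If $t$ did either, it would centralize $Q$. So $t$ is not a square in $N(Q)$, and $\langle t\rangle$ is a Sylow 2-subgroup of $N(Q)$. By Lemma 1, $N(Q)=T\langle t\rangle$, and by (T1), $t$ inverts $Q$.

The argument used for $g$ now shows that every nontrivial element of $Q$ has centralizer $T$. In particular $p$ does not divide $|H|$, so $p\ge5$. The elements of order divisible by $p$ have odd order, and their proportion in $G$ is $\frac12(1-1/|Q|)\ge\frac25$. This is impossible, since $\frac25+\frac58>1$.

### 3.4 Suppose that $G$ is simple and that two elements of $D$ commute.

Choose a 2-subgroup $S$ of largest possible order which centralizes two distinct commuting elements of $D$. It contains them. Let $F=D\cap Z(S)$.

We claim that $|F|$ is odd and that $N(S)$ is transitive on $F$. If $S$ is a Sylow subgroup of $G$, then conjugate elements of $Z(S)$ are conjugate under $N(S)/S$, which has odd order. If not, then for each $t\in F$ there is a larger 2-subgroup of $C(t)$ normalizing $S$. By maximality it fixes no other element of $F$. So the $N(S)$-orbit of $t$ has odd length, and all other orbits have even length. Since $t$ was arbitrary, the claim follows.

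By Lemma 3, $|F|$ is 3 or 5.

**Case 1: $F=\{t_1,t_2,t_3\}$.** Put $z=t_1t_2t_3\in U$ and $N=C(z)$, and let $K$ be the pointwise stabilizer of ${\rm Fix}(z)$. Since $t_iz\in U$, we have $t_i=(h_i,-I)$. The $h_i$ are the involutions of a four-group $V\subset J$. They are permuted transitively, so $\hat N$ is $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$. Also $S=(V\times1)\times S_0$, where $S_0$ is a Sylow 2-subgroup of the kernel of $N\to\hat N$. As $|F|=3$, the centre of $S_0$ contains no element $(-I,\sigma)$.

We have $J\not\cong\mathbb S_4$. Otherwise we could replace $V$ by a non-normal four-group of $J$ and obtain another admissible choice of $S$. Its centre would meet $D$ in three elements with product $z$, and these would not all be conjugate in $N$. This contradicts the claim above. So $J$ is $V$, $\mathbb A_4$ or $\mathbb A_5$.

*Suppose that 4 does not divide $|K|$.* Then $S_0$ has order at most four and is abelian, so $S_0=\langle z\rangle$. Let $P\supset S$ be a Sylow 2-subgroup of $N$. Then $D\cap P=F$, so $N(P)\subset N$, and $P$ is a Sylow subgroup of $G$. The quotient $P/(V\times1)$ has order at most four, and $F$ lies in one nontrivial coset. This contradicts (T2).

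*Suppose that 4 divides $|K|$.* Then every conjugate of $z$ is the square of a rotation of order four. We show that $N$ contains no conjugate $z'\ne z$.

First let $z'=(h,I)$. At a point of ${\rm Fix}(z)$ on the axis of $h$, the fixed planes of $z$ and $z'$ are orthogonal. A rotation with square $z'$ therefore commutes with $z$, and has the form $(k,I)$ with $k$ a quarter-turn. But $J$ has no quarter-turns.

Next let $z'=(-h,\sigma)$. Some element of $J$ conjugates $h$ to a half-turn $h'$ about a perpendicular axis. If $h\notin J$, then $\hat N\cong\mathbb S_4$ and an element of $V$ does this. If $h\in J$, then $(-I,\sigma)\in N$. Multiplying $(A,B)\in N^+$ by its conjugate under $(-I,\sigma)$ gives $(A^2,I)$, so $J$ is $\mathbb A_4$ or $\mathbb A_5$, and again such an element exists.

Thus $z''=(-h',\sigma)$ is also conjugate to $z$. By Lemma 3a, $\langle z',z''\rangle$ fixes a circle. The pointwise stabilizer of this circle is a subgroup of ${\rm SO}(3)$ with quarter-turns about two different axes, so it is octahedral. In it, $z'$ is conjugate to $z'z''=(hh',I)$, which we have just excluded.

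By (T3), $N$ has no subgroup of index two. This is absurd, because its image in ${\rm O}(2)$ has even order.

**Case 2: $F=\{t_1,\dots,t_5\}$ is a frame.** By Lemma 3, $S=E=\langle F\rangle$. The group $\Gamma=N(F)/E$ is a transitive subgroup of $\mathbb S_5$, and it contains no transposition, by the maximality of $S$. So a point stabilizer $\Gamma_0$ is cyclic of order 1, 2 or 4, unless $\Gamma=\mathbb A_5$.

*Step 1: the Sylow 2-subgroups.* Let $u=t_1t_2$ and $N=C(u)$. Multiplying by $u$, we see that $t_1,t_2$ have the form $(-I,\sigma)$ and that $t_i=(h_i,-I)$ for $i=3,4,5$. An element of $D$ interchanging $t_1$ and $t_2$ lies in $N$ and has the form $(-I,\sigma)$, so it commutes with $t_3,t_4,t_5$. The same holds for the other pairs. As $\Gamma$ has no transposition, $D\cap N(F)=F$.

A Sylow 2-subgroup $P$ of $N(F)$ therefore has $N(P)\subset N(F)$, and is a Sylow subgroup of $G$. Hence all frames are conjugate, and elements of $D$ which generate a 2-group lie in a common frame.

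*Step 2: $D_u=F$.* Let $K_{ij}$ be the pointwise stabilizer of ${\rm Fix}(t_it_j)$. By Step 1, applied to the dihedral group $K_{12}\langle t_1\rangle$, the order of $K_{12}$ is not divisible by 4. Suppose it is at least 6. Using a 5-cycle and renumbering, we may assume that $K_{23}$ is conjugate to $K_{12}$. Both groups centralize $t_4$ and $t_5$. They act faithfully on ${\rm Fix}(t_4t_5)$, fixing the poles of $t_3$ and of $t_1$ respectively. But no finite subgroup of ${\rm SO}(3)$ has two axes of order at least 6. So every $K_{ij}$ has order two, and $t_1,t_2$ are the only elements $(-I,\sigma)$ of $N$.

The other elements of $D_u$ correspond to the half-turns of $J$. Each $(h_i,I)$ is a product of two elements of $F$, so by the last paragraph the axes of $h_3,h_4,h_5$ have order exactly two in $J$. Hence $J$ is a four-group, $\mathbb A_4$ or $\mathbb A_5$. In the last case $\hat N=J$, and $\Gamma$ has an element of order three, so $\Gamma=\mathbb A_5$. Then the permutation $(12)(34)$ gives an element of $\hat N\cong\mathbb A_5$ interchanging $h_3$ and $h_4$, which is impossible. So $J$ has only three half-turns, and $D_u=F$.

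In particular, two commuting elements of $D$ lie in a unique frame, and this frame contains every element of $D$ commuting with both.

*Step 3: the hypothesis of (2) holds.* Let $v\in U\cap P$ be an involution which is not conjugate into $E$. No two elements of $D_v$ commute. Otherwise $v$ would normalize their frame and fix two of its elements, and so would lie in a conjugate of $E$.

By (T2), $P/E$ is not cyclic. So $\Gamma=\mathbb A_5$, and we may assume that $v$ acts on $F$ as $(12)(34)$. Since $C_E(v)=[E,v]=\langle t_1t_2,t_3t_4\rangle$, all involutions of the coset $vE$ are conjugate under $E$. Hence $C_P(v)$ maps onto $P/E$ and contains an element $g$ acting as $(13)(24)$. Now $t_5=[t_1t_2,g]$, and (1) gives $D_v=\{t_5\}$.

By (2), every element of $D$ therefore commutes with an element of every frame. Let $q$ be the number of frames through an element of $D$. If $q=1$, then $D=F$ and $E$ is normal in $G$. So $q>1$.

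*Step 4: noncommuting pairs.* For noncommuting $s,s'\in D$, let $\{s,s'\}^\perp$ be the set of elements of $D$ commuting with both. It has exactly one element in each frame through $s$. So it has $q$ elements, and by Step 2 no two of them commute. Both $s$ and $s'$ interchange the poles of each of these elements. Hence $ss'$ has at least $2q$ fixed points, and is a rotation about a sphere $\Sigma$.

In $N_\Sigma$, the elements $s,s'$ have the form $(-I,\sigma)$, since they invert $ss'$. So $\{s,s'\}^\perp$ consists of all the elements $(h,-I)$ of $N_\Sigma$. These $q$ half-turns $h$ are closed under conjugation and no two commute, so they generate a dihedral group of order $2q$, with $q$ odd. Thus $\{s,s'\}^\perp$ is a coset of a cyclic group of order $q$ generated by a rotation.

Apply the last sentence to two elements $a,a'$ of $\{s,s'\}^\perp$. The set $\{a,a'\}^\perp$ contains $s$ and $s'$, so it lies in $sK_\Sigma$. Conversely, every element of $sK_\Sigma$ belongs to $D$ and commutes with $a$ and $a'$. Therefore $|K_\Sigma|=q$.

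*Step 5: the contradiction.* Let $x$ be a pole of $t\in F$, and put $H=G_x$. The group $C(t)$ is transitive on the $q$ frames through $t$ and contains $H$ with index two. So
$$|H|=8q\,|\Gamma_0|.$$
The $4q$ other elements of these frames form $16q(q-1)$ ordered noncommuting pairs. Each pair gives a sphere $\Sigma$ through $x$, and by Step 4 each such sphere arises from $q(q-1)$ pairs. So $H$ contains 16 groups $K_\Sigma$ of odd order $q$. They meet pairwise trivially and are permuted by $H$.

The normalizer in $H$ of one of them acts on $\Sigma$ with kernel $K_\Sigma$. It fixes $x$ and preserves the main axis of the dihedral group of Step 4, which is perpendicular to $x$. So it has order at most $4q$. Hence $|H|\le16\cdot4q$, which excludes $\Gamma_0=\mathbb A_4$.

Now $\bar H=H/\langle t\rangle$ has order $4q|\Gamma_0|\le16q$, and it has at least $16(q-1)$ nontrivial elements of odd order. So $\Gamma_0\cong\mathbb Z_4$, and the remaining 16 elements form the only Sylow 2-subgroup of $\bar H$. This subgroup is the image of $N(F)\cap H$, so its quotient by the four-group $(E\cap H)/\langle t\rangle$ is cyclic. But a second frame through $t$ gives a second four-group in it, which meets the first trivially by Step 2. This is a contradiction.

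Together, 3.2–3.4 prove the Corollary.

### 3.5 Suppose finally that $G\ne1$ has no nontrivial abelian normal subgroup.

The minimal normal subgroups generate a direct product $L$ of simple groups, and $C(L)=1$. Each factor is $\mathbb A_5$ or $\mathbb A_6$. If there were two factors, $G$ would contain $\mathbb A_4\times\mathbb A_4$. The involutions of its subgroup $(\mathbb Z_2)^4$ fall into conjugacy classes of sizes 3, 3 and 9, whereas exactly five of them lie in $D$, by Lemma 3. So $L$ is simple, and $G\subset{\rm Aut}(L)$.

If $L=\mathbb A_5$, then $G$ is $\mathbb A_5$ or $\mathbb S_5$. If $L=\mathbb A_6$, its subgroup $\mathbb Z_3\times\mathbb Z_3$ fixes a point and lies in a maximal torus of ${\rm SO}(4)$. Exactly four of its eight nontrivial elements are therefore rotations. So $G$ does not interchange the two classes of elements of order three in $\mathbb A_6$. Every automorphism not induced by $\mathbb S_6$ does interchange them, so $G$ is $\mathbb A_6$ or $\mathbb S_6$. This is case ii), and the Theorem is proved. ∎

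## 4. Some comments on the orthogonal case

If $G\subset{\rm SO}(5)$ acts linearly on $S^4$, the invariant spheres of 3.1 span invariant subspaces. The poles of a frame are the vectors $\pm e_i$ of an orthonormal basis. So the proof also shows that a finite subgroup of ${\rm SO}(5)$ is reducible, or conjugate into $W$, or isomorphic to a group in ii). This is the description of these subgroups given in [MeZ2], obtained here without the classification of linear groups of degree five.

We have not reproved the refinement in [CKS], which removes the index two alternative for solvable groups. For nonsolvable groups their result follows from the Theorem, so it no longer depends on [GH] either.
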